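# The relative Lagrangian correspondence for finite tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a finite tensor category and $\mathcal V\to\mathcal Z(\mathcal C)$ a braided tensor functor. Bortolussi, Mejía Castaño and Mombelli use a right adjoint functor to attach a connected commutative algebra $A_{\mathcal V,\mathcal M}$ in the relative center to each indecomposable exact module category $\mathcal M$. We compute the dimension and the local modules of this algebra, and decide when the adjoint functor is exact or faithful. We then determine which algebras occur and which additional data recover $\mathcal M$. Neither semisimplicity nor nondegeneracy is assumed.

## 1. Introduction

The ground field is algebraically closed, of any characteristic. All tensor categories are finite, and $d$ denotes Frobenius–Perron dimension. A *module category* is always left, exact and indecomposable. We call an algebra *condensable* if it is commutative and simple. For a tensor subcategory $\mathcal S$, we write $X\cap\mathcal S$ for the largest subobject of $X$ lying in $\mathcal S$.

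Fix a braided tensor functor $G:\mathcal V\to\mathcal Z(\mathcal C)$ and let $\mathcal B$ be its image. The relative center $\mathcal Z^{\mathcal V}(\mathcal C)$ is the Müger centralizer $\mathcal B'$. Put $\mathcal E=\mathcal B\cap\mathcal B'$.

A module category $\mathcal M$ gives a tensor functor
$$U_{\mathcal M}:\mathcal Z(\mathcal C)\to\mathcal C^*_{\mathcal M},\qquad Z\mapsto Z\triangleright-.$$
Its right adjoint sends $\mathrm{Id}_{\mathcal M}$ to Shimizu's adjoint algebra $A_{\mathcal M}$ [Sh4]. Let $\Psi_{\mathcal M}$ be the right adjoint of $U_{\mathcal M}|_{\mathcal B'}$, and put $A_{\mathcal V,\mathcal M}=\Psi_{\mathcal M}(\mathrm{Id}_{\mathcal M})$.

### Previous results

* Bortolussi, Mejía Castaño and Mombelli [BMM, Theorems 4.4 and 4.10, Corollary 4.12] express $\Psi_{\mathcal M}$ as a relative end. They show that $A_{\mathcal V,\mathcal M}$ is a connected commutative algebra in $\mathcal B'$, and identify it with the algebra of Laugwitz and Walton [LW].
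* For $\mathcal V=\mathrm{Vec}$, Yadav and Shimizu [YS3] recently proved that $\mathcal M\mapsto A_{\mathcal M}$ is a bijection onto the Lagrangian algebras in $\mathcal Z(\mathcal C)$, building on [CSZ, OU]. This settles the conjecture recalled in [BMM]. The fusion case is in [DMNO].
* For fusion categories in characteristic zero, Davydov, Nikshych and Ostrik [DNO, §3] classify connected étale algebras in a Deligne product. They deduce a classification of module categories over a nondegenerate braided fusion category.

### New results

Composition of adjoints gives $A_{\mathcal V,\mathcal M}=A_{\mathcal M}\cap\mathcal B'$. We show that this algebra is governed by a companion algebra in $\mathcal B$:
$$B_{\mathcal V,\mathcal M}:=A_{\mathcal M}\cap\mathcal B .$$

**Theorem A.** *Write $A=A_{\mathcal V,\mathcal M}$ and $B=B_{\mathcal V,\mathcal M}$.*

1. *Both algebras are condensable, hence exact, and*
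$$d(A)=\frac{d(\mathcal C)}{d(\mathcal B)}\,d(B).$$
2. *There is a braid-reversing tensor equivalence $\mathcal B_B^{\rm loc}\simeq\mathcal Z^{\mathcal V}(\mathcal C)_A^{\rm loc}$ between the categories of local modules.*
3. *The functor $\Psi_{\mathcal M}$ is faithful if and only if $B=\mathbf 1$. It is exact if and only if $B$ is separable.*

Part 3 shows that the exactness assertion in [BMM, Theorem 4.4(2)], which would make every $\Psi_{\mathcal M}$ exact, needs a hypothesis. Indeed, for $G=\mathrm{Id}_{\mathcal Z(\mathcal C)}$ and $\mathcal M=\mathcal C$, we have $\mathcal B'=\mathrm{Vec}$ and $\Psi_{\mathcal M}=\operatorname{Hom}(\mathbf 1,-)$. This functor is exact only when $\mathcal C$ is semisimple. We do not use that assertion.

To state the classification, put $\mathcal B_1=\mathcal B$ and $\mathcal B_2=\mathcal B'$. For condensable algebras $A_i\in\mathcal B_i$, write
$$\mathcal L_i=(\mathcal B_i)^{\rm loc}_{A_i},\qquad P_i:\mathcal E\to\mathcal L_i,\quad X\mapsto X\otimes A_i .$$

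A **gluing datum** $t=(A_1,A_2,\phi,\theta)$ consists of such algebras, a braid-reversing tensor equivalence $\phi:\mathcal L_1\to\mathcal L_2$, and a monoidal isomorphism $\theta:P_2\to\phi P_1$. Two data are *isomorphic* if, after identifying their algebras by algebra isomorphisms, there is a monoidal isomorphism $\eta:\phi\to\tilde\phi$ with $\tilde\theta=(\eta P_1)\theta$.

In §4 we construct from $t$ a condensable algebra $K_t\in\mathcal Z(\mathcal C)$. In §5 we show that $\mathcal N_t=\mathcal Z(\mathcal C)^{\rm loc}_{K_t}$ contains the symmetric category $\mathcal F_t\simeq\mathcal E_{A_2\cap\mathcal E}$, and that $d(\mathcal N_t)=d(\mathcal F_t)^2$. Thus $\mathcal N_t$ is a minimal nondegenerate extension of $\mathcal F_t$, as studied for fusion categories in [LKW].

Call $t$ **split** if there is a braided equivalence $\mathcal N_t\simeq\mathcal Z(\mathcal F_t)$ whose restriction to $\mathcal F_t$ is isomorphic to the canonical embedding. Write $\operatorname{Pic}(\mathcal F_t)$ for the set of equivalence classes of invertible $\mathcal F_t$-module categories.

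**Theorem B.** *Every $\mathcal C$-module category $\mathcal M$ determines, up to isomorphism, a gluing datum*
$$t(\mathcal M)=(B_{\mathcal V,\mathcal M},A_{\mathcal V,\mathcal M},\phi,\theta).$$
*A gluing datum arises in this way if and only if it is split. A choice of splitting for each split $t$ defines an action of $\operatorname{Aut}(K_t)$ on the set $\operatorname{Pic}(\mathcal F_t)$ and a bijection*
$$\{\mathcal C\text{-module categories}\}/\!\simeq\quad\longleftrightarrow\quad\coprod_{[t]\ \mathrm{split}}\operatorname{Pic}(\mathcal F_t)/\operatorname{Aut}(K_t),$$
*under which $\mathcal M$ lies in the component indexed by $t(\mathcal M)$.*

In particular, the algebras $A_{\mathcal V,\mathcal M}$ are exactly the second entries of split gluing data. The statement simplifies in several cases.

**Corollary C.**

1. *If $\mathcal V$ is nondegenerate, then $\mathcal C$-module categories correspond bijectively to isomorphism classes of triples $(B,A,\phi)$. Here $B\in\mathcal V$ and $A\in\mathcal Z^{\mathcal V}(\mathcal C)$ are condensable, and $\phi:\mathcal V_B^{\rm loc}\to\mathcal Z^{\mathcal V}(\mathcal C)^{\rm loc}_A$ is a braid-reversing equivalence.*
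2. *Module categories over a nondegenerate braided finite tensor category $\mathcal C$ correspond bijectively to isomorphism classes of triples $(A_1,A_2,\phi)$. Here $A_i\in\mathcal C$ are condensable and $\phi:\mathcal C^{\rm loc}_{A_1}\to\mathcal C^{\rm loc}_{A_2}$ is a braided equivalence.*
3. *If $\mathbf 1$ is the only condensable algebra in $\mathcal E$, every gluing datum is split. For $\mathcal E=\mathrm{sVec}$ in characteristic zero, each datum comes from one or two module categories.*
4. *If $\mathbf 1$ is the only condensable algebra in $\mathcal B$, the algebras $A_{\mathcal V,\mathcal M}$ are exactly the condensable algebras in $\mathcal Z^{\mathcal V}(\mathcal C)$ of dimension $d(\mathcal C)/d(\mathcal B)$.*

The case $\mathcal V=\mathrm{Vec}$ of Theorem B is the Yadav–Shimizu theorem, which we use as an input. Corollary C(2) removes semisimplicity from [DNO, Corollary 3.8], and Theorem B with $\mathcal V=\mathcal C$ also removes nondegeneracy. To our knowledge, Theorems A and B are new for general $\mathcal V$, and Theorem B for general degenerate $\mathcal B$ is new even for fusion categories.

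The subalgebras $L_{\mathcal S}$ in §3 come from [DMNO, Theorem 4.10] and its extensions [Mo, YS2]. The use of graph algebras in §4 follows the idea of [DNO], with Lemma 4.1 replacing decomposition into simple objects.

## 2. Conventions and quoted results

Tensor functors are exact. Tensor subcategories are full and closed under subquotients. The image $\operatorname{Im}F$ consists of the subquotients of the objects $F(X)$. The functor $F$ is *surjective* if its image is the whole target, and an *embedding* if it is an equivalence onto its image. It is *central* if it is equipped with a braided lift to the center of its target.

Half-braidings are written $\sigma^Z_X:Z\otimes X\to X\otimes Z$. The Müger center of a braided category $\mathcal Y$ is $\mathcal Z_2(\mathcal Y)$.

For a tensor functor $F:\mathcal Y\to\mathcal D$, put $A(F)=F^{\rm ra}(\mathbf 1)$. This is an algebra, and the counit $\varepsilon:F(A(F))\to\mathbf 1$ is an algebra map. For an algebra $R$ and a tensor subcategory $\mathcal S$ of $\mathcal Y$, adjunction gives
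$$\operatorname{Alg}(R,A(F))=\operatorname{Alg}(FR,\mathbf 1),\qquad A(F|_{\mathcal S})=A(F)\cap\mathcal S. \tag{1}$$
By rigidity, applying $F$ and composing with $\varepsilon$ also gives bijections
$$\operatorname{Hom}(W,X\otimes A(F))\cong\operatorname{Hom}(FW,FX)\cong\operatorname{Hom}(W,A(F)\otimes X). \tag{2}$$

We use the following known results.

**(R1)** [EGNO, §§6.1–6.3; YS2, Lemma 2.1]. Projective and injective objects of a tensor category coincide. A tensor subcategory of full dimension is the whole category. For a tensor functor $F:\mathcal Y\to\mathcal D$,
$$d(\operatorname{Im}F)=d(\mathcal Y)/d(A(F)),$$
and $F$ is an embedding if and only if $A(F)=\mathbf 1$. The functor $F^{\rm ra}$ is faithful if and only if $F$ is surjective, and in that case $F^{\rm ra}$ is exact.

**(R2)** [CSZ, Theorem 7.1; SY, §5; OU, Proposition 5.6; YS2, §2]. A condensable algebra $A\in\mathcal Y$ is exact and connected, and its subalgebras are condensable. The category $\mathcal Y_A$ is a tensor category, in which $N$ has dimension $d_{\mathcal Y}(N)/d(A)$. The free-module functor $F_A$ is central and surjective, with $A(F_A)=A$. The local modules form a braided tensor subcategory.

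Condensable algebras in $\mathcal Y^{\rm loc}_A$ are the same as condensable algebras $K\in\mathcal Y$ with an algebra map $A\to K$, which is necessarily monic. In this situation $(\mathcal Y_A^{\rm loc})_K$ is a tensor subcategory of $\mathcal Y_K$.

**(R3)** [SY, Proposition 6.6 and Corollary 6.7]. If $F$ is central, then $A(F)$ is condensable. The functor $F^{\rm ra}$ induces a tensor equivalence $\operatorname{Im}F\simeq\mathcal Y_{A(F)}$ that identifies the adjunction with the free–forgetful adjunction.

**(R4)** [YS1, Theorem 1.1 and §4.2]. For condensable $A\in\mathcal Y$,
$$d(\mathcal Y_A^{\rm loc})=\frac{d(\mathcal Y)\,d(A\cap\mathcal Z_2(\mathcal Y))}{d(A)^2}.$$
If $\mathcal Y$ is nondegenerate, so is $\mathcal Y_A^{\rm loc}$. Also, $\mathcal Z_2(\mathcal Y_1\boxtimes\mathcal Y_2)=\mathcal Z_2(\mathcal Y_1)\boxtimes\mathcal Z_2(\mathcal Y_2)$.

**(R5)** [Sh3, Theorem 4.9; SY, Lemma 5.10 and Proposition 6.6]. Let $\mathcal Y$ be nondegenerate. Every tensor subcategory $\mathcal S$ satisfies $\mathcal S''=\mathcal S$ and $d(\mathcal S)d(\mathcal S')=d(\mathcal Y)$. Every braided tensor functor out of $\mathcal Y$ is an embedding.

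A center $\mathcal Z(\mathcal D)$ is nondegenerate of dimension $d(\mathcal D)^2$ [EGNO, Sh3]. A condensable algebra $L\in\mathcal Y$ is *Lagrangian* if $d(L)^2=d(\mathcal Y)$. For such $L$, the lift $\mathcal Y\to\mathcal Z(\mathcal Y_L)$ of $F_L$ is therefore an equivalence.

**(R6)** [Sh3, §4; GJS, Remark 2.1]. For a tensor subcategory $\mathcal S\subseteq\mathcal D$, let $\mathcal Z(\mathcal S;\mathcal D)$ be the category of objects of $\mathcal D$ with a half-braiding against $\mathcal S$. It has dimension $d(\mathcal S)d(\mathcal D)$, and the restriction functor $R_{\mathcal S}:\mathcal Z(\mathcal D)\to\mathcal Z(\mathcal S;\mathcal D)$ is surjective.

**(R7)** Schauenburg's braided equivalence $\mathcal Z(\mathcal C)\simeq\mathcal Z(\mathcal C^*_{\mathcal M})$ identifies $U_{\mathcal M}$ with the forgetful functor. We use the conventions of [YS3]; reversing the order of composition in $\mathcal C^*_{\mathcal M}$ does not change our commutative algebras.

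The map $\mathcal M\mapsto A_{\mathcal M}$ is a bijection from equivalence classes of module categories to isomorphism classes of Lagrangian algebras in $\mathcal Z(\mathcal C)$ [YS3, Theorem 1]. Every condensable algebra in $\mathcal Z(\mathcal C)$ embeds in some $A_{\mathcal M}$ [OU, Theorem 5.13].

## 3. Reciprocity and separability

In this section $\mathcal D$ is a tensor category and $\mathcal B\subseteq\mathcal Z(\mathcal D)$ is any tensor subcategory. Let $U:\mathcal Z(\mathcal D)\to\mathcal D$ be the forgetful functor, which we usually omit from the notation. Put $L=A(U)$, with multiplication $m$ and counit $\varepsilon:L\to\mathbf 1$.

Let $Z\in\mathcal Z(\mathcal D)$, and let $f:Z\to\mathbf 1$ be a morphism in $\mathcal D$. Say that $f$ *commutes with* $X\in\mathcal D$ if
$$(\mathrm{id}_X\otimes f)\sigma^Z_X=f\otimes\mathrm{id}_X .$$
For fixed $f$, these objects $X$ form a tensor subcategory. Naturality gives closure under sums and subquotients, the hexagon gives closure under tensor products, and the condition for a dual of $X$ is a transpose of the condition for $X$.

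For a tensor subcategory $\mathcal S\subseteq\mathcal D$, put $L_{\mathcal S}=A(R_{\mathcal S})$. By adjunction, $L_{\mathcal S}$ is a subalgebra of $L$, and $g:Z\to L$ factors through it exactly when $\varepsilon g$ commutes with all objects of $\mathcal S$. By (R1) and (R6),
$$d(L_{\mathcal S})=d(\mathcal D)/d(\mathcal S). \tag{3}$$

**Proposition 3.1.** *We have $L\cap\mathcal B'=L_{\operatorname{Im}(U|_{\mathcal B})}$. Consequently*
$$d(L\cap\mathcal B')=\frac{d(\mathcal D)}{d(\operatorname{Im}(U|_{\mathcal B}))}=\frac{d(\mathcal D)\,d(L\cap\mathcal B)}{d(\mathcal B)}. \tag{4}$$

*Proof.* Let $g:Z\to L$ be a monomorphism in $\mathcal Z(\mathcal D)$, put $f=\varepsilon g$, and take $V\in\mathcal B$. The half-braiding of $V$ is natural for all morphisms of $\mathcal D$, so $(f\otimes\mathrm{id}_V)c_{V,Z}=\mathrm{id}_V\otimes f$. Hence $f$ commutes with $V$ if and only if
$$(f\otimes\mathrm{id}_V)\,c_{V,Z}c_{Z,V}=f\otimes\mathrm{id}_V .$$
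By (2), this is equivalent to the same equation with $g$ in place of $f$. Since $g\otimes\mathrm{id}_V$ is monic, it says that $c_{V,Z}c_{Z,V}=\mathrm{id}$.

Thus a subobject of $L$ is contained in $L_{\operatorname{Im}(U|_{\mathcal B})}$ exactly when it belongs to $\mathcal B'$. Formula (4) follows from (3), (1) and (R1). ∎

By (R5), formula (4) holds for any Lagrangian algebra $L$ in a nondegenerate category, with $U=F_L$ and $d(\mathcal D)=d(L)$.

**Proposition 3.2.** *The right adjoint of $U|_{\mathcal B'}$ is exact if and only if $B=L\cap\mathcal B$ is separable.*

*Proof.* Put $\mathcal S=\operatorname{Im}(U|_{\mathcal B'})$. Proposition 3.1, applied to $\mathcal B'$, gives $B=L_{\mathcal S}$. By (R1), the right adjoint in question is the functor $r(X)=X\cap\mathcal S$ followed by an exact faithful functor. So we must show that $r$ is exact if and only if $B$ is separable.

We first record two facts. The maps
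$$a_X=(\mathrm{id}_X\otimes\varepsilon)\sigma^L_X:L\otimes X\to X$$
are natural left actions of $L$. Their transposes exhibit $L$ as the end $\int_X X\otimes X^*$ in $\mathcal D$ [Sh2, §3]. Hence $h\mapsto\big((\mathrm{id}_Y\otimes a_X)(h\otimes\mathrm{id}_X)\big)_X$ is a bijection
$$\operatorname{Hom}_{\mathcal D}(W,Y\otimes L)\cong\operatorname{Nat}(W\otimes-,\,Y\otimes-). \tag{5}$$
On objects of $\mathcal S$, the subalgebra $B$ acts through $\varepsilon$.

Next, $B$ is separable exactly when there is $s:\mathbf 1\to B\otimes B$ in $\mathcal Z(\mathcal D)$ such that $ms$ is the unit and
$$(m\otimes\mathrm{id})(\mathrm{id}\otimes s)=(\mathrm{id}\otimes m)(s\otimes\mathrm{id}).$$
Put $e=(\mathrm{id}\otimes\varepsilon)s$, a morphism $\mathbf 1\to B$ in $\mathcal D$. By (2) and multiplicativity of $\varepsilon$, the two conditions on $s$ are equivalent to
$$\varepsilon e=\mathrm{id}_{\mathbf 1},\qquad m(\mathrm{id}_B\otimes e)=e\circ\varepsilon|_B. \tag{6}$$

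*Suppose $B$ is separable.* The natural endomorphism $p_X=a_X(e\otimes\mathrm{id}_X)$ is the identity for $X\in\mathcal S$. By (6),
$$a_X(\mathrm{id}_B\otimes p_X)=\varepsilon|_B\otimes p_X,$$
so $\varepsilon|_B$ commutes with the image of $p_X$.

The objects with which $\varepsilon|_B$ commutes form a tensor subcategory $\mathcal T\supseteq\mathcal S$, and $L_{\mathcal S}=B\subseteq L_{\mathcal T}$. Formula (3) forces $\mathcal T=\mathcal S$. Thus $p_X$ is a natural projection onto $r(X)$. As a direct summand of the identity functor, $r$ is exact.

*Suppose $r$ is exact.* Then the inclusion $\mathcal S\to\mathcal D$ preserves projectives, and hence injectives. Its left adjoint $q$, which takes the largest quotient lying in $\mathcal S$, is therefore exact.

The composite $r(X)\to X\to q(X)$ is invertible for simple $X$, and so for all $X$ by induction on length. This gives a natural projection $p_X$ of $X$ onto $r(X)$. By rigidity, both $r$ and $q$ commute with tensoring by objects of $\mathcal S$. Hence
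$$p_{Y\otimes X}=\mathrm{id}_Y\otimes p_X\qquad(Y\in\mathcal S).$$

By (5), there is $e:\mathbf 1\to L$ in $\mathcal D$ with $p_X=a_X(e\otimes\mathrm{id}_X)$. The hexagon gives $a_{Y\otimes X}=(\mathrm{id}_Y\otimes a_X)(\sigma^L_Y\otimes\mathrm{id}_X)$. So, under (5), the morphisms $\sigma^L_Y(e\otimes\mathrm{id}_Y)$ and $\mathrm{id}_Y\otimes e$ correspond to $p_{Y\otimes X}$ and $\mathrm{id}_Y\otimes p_X$. They agree for $Y\in\mathcal S$, which means that $e$ is a morphism in $\mathcal Z(\mathcal S;\mathcal D)$.

Applying (2) to $R_{\mathcal S}$, write $e=(\mathrm{id}\otimes\varepsilon)s$ with $s:\mathbf 1\to L\otimes B$ in $\mathcal Z(\mathcal D)$. The transpose of $s$ maps a dual of $B$ to $L$, so its image lies in $L\cap\mathcal B=B$. Thus $s$ factors through $B\otimes B$.

Finally, $\varepsilon e=p_{\mathbf 1}=\mathrm{id}$. Both sides of the second equation in (6) correspond under (5) to $\varepsilon|_B\otimes p_X$. So (6) holds, and $B$ is separable. ∎

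**Proof of Theorem A(1) and A(3).** Use (R7) to take $\mathcal D=\mathcal C^*_{\mathcal M}$ and $L=A_{\mathcal M}$, so that $d(\mathcal D)=d(\mathcal C)$. The subalgebras $A$ and $B$ of $L$ are condensable by (R2). The dimension formula is (4), and the exactness criterion is Proposition 3.2.

Formula (4), applied to $\mathcal B'$, gives $d(\operatorname{Im}(U|_{\mathcal B'}))=d(\mathcal D)/d(B)$. By (R1), $\Psi_{\mathcal M}$ is faithful exactly when $d(B)=1$, that is, when $B=\mathbf 1$. ∎

## 4. A Goursat theorem for condensable algebras

### Graph algebras

Let $\phi:\mathcal S_1\to\mathcal S_2$ be a braid-reversing tensor equivalence. Define
$$T_\phi:\mathcal S_1\boxtimes\mathcal S_2\to\mathcal S_2,\qquad X\boxtimes Y\mapsto\phi X\otimes Y,$$
with tensor structure given by the interchange $c_{Y,\phi X'}$. This functor is surjective. It is central through the canonical functor $\mathcal S_2^{\rm rev}\boxtimes\mathcal S_2\to\mathcal Z(\mathcal S_2)$, where $\mathrm{rev}$ reverses the braiding. Its restriction to each factor is an equivalence.

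By (R1) and (R3), the *graph algebra* $\Gamma_\phi=A(T_\phi)$ is condensable, and
$$d(\Gamma_\phi)=d(\mathcal S_1),\qquad \Gamma_\phi\cap\mathcal S_i=\mathbf 1. \tag{7}$$

**Lemma 4.1.** *Let $\mathcal L_1,\mathcal L_2$ be braided, and let $H:\mathcal L_1\boxtimes\mathcal L_2\to\mathcal D$ be a central tensor functor whose restrictions $H_1,H_2$ to the factors are embeddings. Put*
$$\mathcal S_i=H_i^{-1}(\operatorname{Im}H_1\cap\operatorname{Im}H_2),\qquad \phi=H_2^{-1}H_1:\mathcal S_1\to\mathcal S_2 .$$
*Then $\phi$ is braid-reversing. The isomorphism $H_1|_{\mathcal S_1}\cong H_2\phi$ and the identity of $H_2$ extend uniquely to a monoidal isomorphism $H|_{\mathcal S_1\boxtimes\mathcal S_2}\cong H_2T_\phi$. This induces an algebra isomorphism $A(H)\cong\Gamma_\phi$.*

*Proof.* Regard both $\mathcal L_i$ as tensor subcategories of $\mathcal D$, with intersection $\mathcal S$. Centrality gives half-braidings $\sigma^i_{X,-}$ for $X\in\mathcal L_i$, extending the braiding of $\mathcal L_i$. The two factors of a Deligne product centralize each other, so
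$$\sigma^1_{X,Y}=(\sigma^2_{Y,X})^{-1}\qquad(X\in\mathcal L_1,\ Y\in\mathcal L_2).$$
Taking $X,Y\in\mathcal S$ shows that $\phi$ reverses the braiding.

Under the identification $H(X\boxtimes Y)\cong X\otimes Y$, the tensor structure of $H$ is given by the interchange $\sigma^2_{Y,X'}$. This gives the monoidal isomorphism. It is unique because the two factors generate the product.

By (1), it remains to prove that $A(H)$ lies in $\mathcal S_1\boxtimes\mathcal S_2$. Choose an epimorphism $g:X\boxtimes Y\to A(H)$, using projective generators of the factors. Its adjoint is a morphism $f:X\otimes Y\to\mathbf 1$.

Let $I$ be the image of the transpose $X\to Y^*$. It is a quotient of an object of $\mathcal L_1$ and a subobject of an object of $\mathcal L_2$, so $I\in\mathcal S$. The inclusion $I\subseteq Y^*$ is dual to a quotient $Y\to\bar Y$ with $\bar Y\in\mathcal S$, and $f$ factors through $X\otimes Y\to I\otimes\bar Y$. By adjunction, $g$ factors through $I\boxtimes\bar Y$. So $A(H)$ is a quotient of an object of $\mathcal S_1\boxtimes\mathcal S_2$. ∎

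Since $\mathcal E$ is symmetric, its identity functor is braid-reversing. Put $\Delta=\Gamma_{\mathrm{Id}}\in\mathcal E\boxtimes\mathcal E$. The next lemma is the usual Tannakian description of isomorphisms of tensor functors; compare [De, §8].

**Lemma 4.2.** *Let $\mathcal S$ be braided, and let $Q_1,Q_2:\mathcal E\to\mathcal Z_2(\mathcal S)$ be braided tensor functors. Put $T(X\boxtimes Y)=Q_1X\otimes Q_2Y$. Then algebra maps $T(\Delta)\to\mathbf 1$ correspond bijectively to monoidal isomorphisms $Q_2\to Q_1$. The bijection is natural under monoidal isomorphisms of the $Q_i$.*

*Proof.* Let $j_X:X^*\boxtimes X\to\Delta$ be adjoint to $\mathrm{ev}_X$. These maps exhibit $\Delta$ as the coend $\int^X X^*\boxtimes X$ [Sh1, §4]. Since the counit is an algebra map, the unit of $\Delta$ is $j_{\mathbf 1}$ and $m(j_X\otimes j_Y)=j_{X\otimes Y}$. Here the symmetry identifies $X^*\otimes Y^*$ with $(X\otimes Y)^*$.

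The functor $T$ has a right adjoint, so it preserves this coend. Morphisms $\chi:T(\Delta)\to\mathbf 1$ therefore correspond to natural transformations $\theta:Q_2\to Q_1$, by
$$\chi\circ T(j_X)=\mathrm{ev}_{Q_1X}(\mathrm{id}\otimes\theta_X).$$
The formulas for the product and unit show that $\chi$ is an algebra map exactly when $\theta$ is monoidal. A monoidal $\theta$ is invertible by rigidity. Naturality holds because monoidal isomorphisms preserve evaluations. ∎

### The Goursat theorem

Return to $\mathcal B_1=\mathcal B$ and $\mathcal B_2=\mathcal B'$ in $\mathcal Z(\mathcal C)$. By (R5), both have Müger center $\mathcal E$. The subcategory they generate has centralizer $\mathcal E$, and so equals $\mathcal E'$.

A *partial gluing datum* is defined like a gluing datum, except that $\phi:\mathcal S_1\to\mathcal S_2$ is an equivalence between tensor subcategories $\mathcal S_i\subseteq\mathcal L_i$ containing $P_i(\mathcal E)$. Isomorphisms of partial data must preserve these subcategories.

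**Theorem 4.3.** *There is a bijection $t\mapsto K_t$ from isomorphism classes of partial gluing data to isomorphism classes of condensable algebras in $\mathcal E'$. It satisfies*
$$K_t\cap\mathcal B_i\cong A_i,\qquad d(K_t)=\frac{d(A_1)\,d(A_2)\,d(\mathcal S_1)}{d(\mathcal E)}. \tag{8}$$

*Proof.* **Step 1: passage to the Deligne product.** Put $\mathcal P=\mathcal B_1\boxtimes\mathcal B_2$. The tensor product defines a surjective braided tensor functor $\mu:\mathcal P\to\mathcal E'$. Lemma 4.1 gives $A(\mu)=\Delta$.

This algebra lies in $\mathcal Z_2(\mathcal P)$, so (R3) gives $\mathcal E'\simeq\mathcal P_\Delta=\mathcal P_\Delta^{\rm loc}$. The equivalence is braided, because $\mu$ and $F_\Delta$ are braided and surjective.

By (R2), condensable algebras $K\in\mathcal E'$ are therefore the same as pairs $(\tilde K,\delta)$, where $\tilde K=\mu^{\rm ra}(K)$ is condensable in $\mathcal P$ and $\delta:\Delta\to\tilde K$ is an algebra map. Since $d(\Delta)=d(\mathcal E)$ and $\mu$ restricts to the inclusion on each factor,
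$$d(\tilde K)=d(\mathcal E)\,d(K),\qquad \tilde K\cap\mathcal B_i=K\cap\mathcal B_i. \tag{9}$$

**Step 2: local modules over a product.** Let $A_i\in\mathcal B_i$ be condensable, and put $R=A_1\boxtimes A_2$. Applying (R3) to $F_{A_1}\boxtimes F_{A_2}$ shows that $R$ is condensable and that
$$\mathcal P_R=(\mathcal B_1)_{A_1}\boxtimes(\mathcal B_2)_{A_2}.$$
There is a braided inclusion $\mathcal L_1\boxtimes\mathcal L_2\subseteq\mathcal P_R^{\rm loc}$. By (R4), the two sides have the same dimension, so they are equal.

**Step 3: from data to algebras.** Given $t$, regard $\Gamma_\phi$ as a condensable algebra in $\mathcal P_R^{\rm loc}$, and let $\tilde K$ be its underlying algebra in $\mathcal P$. We have $F_R(\Delta)=(P_1\boxtimes P_2)(\Delta)\in\mathcal S_1\boxtimes\mathcal S_2$. The functors $\phi P_1$ and $P_2$ are braided and take values in $\mathcal Z_2(\mathcal S_2)$. Adjunction and Lemma 4.2 give
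$$\begin{aligned}\operatorname{Alg}(\Delta,\tilde K)&=\operatorname{Alg}(F_R\Delta,\Gamma_\phi)\\&=\operatorname{Alg}(T_\phi F_R\Delta,\mathbf 1)=\operatorname{Iso}^{\otimes}(P_2,\phi P_1).\end{aligned} \tag{10}$$
Let $\delta$ correspond to $\theta$, and let $K_t$ correspond to $(\tilde K,\delta)$.

A monoidal isomorphism $\eta:\phi\to\tilde\phi$ induces $\Gamma_\phi\cong\Gamma_{\tilde\phi}$. Under (10), this sends $\theta$ to $(\eta P_1)\theta$. Hence isomorphic data give isomorphic algebras.

To check (8), take $X\in\mathcal B_1$. A morphism $X\boxtimes\mathbf 1\to\tilde K$ corresponds to a morphism $F_{A_1}(X)\boxtimes\mathbf 1\to\Gamma_\phi$ in $\mathcal P_R$. Its image lies both in the first factor and in $\mathcal S_1\boxtimes\mathcal S_2$, hence in $\mathcal S_1$. By (7), it lies in the unit object $R$.

Thus $\tilde K\cap\mathcal B_1=R\cap\mathcal B_1$, which is $A_1$ because $A_2$ is connected. The second factor is treated in the same way. Also $d(\tilde K)=d(R)d(\mathcal S_1)$ by (7) and (R2). Now (9) gives (8).

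**Step 4: from algebras to data.** Given $(\tilde K,\delta)$, put $A_i=\tilde K\cap\mathcal B_i$. These algebras are condensable. Since $\tilde K$ is commutative, multiplication is an algebra map $R=A_1\boxtimes A_2\to\tilde K$. By Step 2, $\tilde K$ becomes a condensable algebra in $\mathcal L_1\boxtimes\mathcal L_2$. Let $H$ be its free-module functor on this category.

A subobject of $\tilde K$ in the factor $\mathcal L_1$ has underlying object $N\boxtimes A_2$. It is generated over $R$ by $N\boxtimes\mathbf 1$, which lies in $\tilde K\cap\mathcal B_1=A_1$. So the subobject lies in $R$. By (1) and (R1), $H_1$ is an embedding, and likewise $H_2$ is an embedding.

Lemma 4.1 now gives $\mathcal S_1,\mathcal S_2,\phi$ and an isomorphism $\tilde K\cong\Gamma_\phi$.

For $X\in\mathcal E$, the free $\Delta$-modules on $X\boxtimes\mathbf 1$ and $\mathbf 1\boxtimes X$ are isomorphic, since both correspond to $X\in\mathcal E'$. Extension of scalars along $\delta$ gives $H_1P_1X\cong H_2P_2X$. Thus $P_i(\mathcal E)\subseteq\mathcal S_i$.

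Define $\theta$ from $\delta$ by (10). We obtain a partial datum $t(K)$, and $K_{t(K)}\cong K$ by construction.

The only choice made was that of $\phi$ together with $H_1|_{\mathcal S_1}\cong H_2\phi$. Since $H_2$ is fully faithful, two such choices are related by a unique monoidal isomorphism. By Step 3, it is an isomorphism of data. So the class of $t(K)$ depends only on the class of $K$.

**Step 5: recovering the datum.** Start with $t$ and apply Step 4 to $K_t$. Step 3 shows that we recover the algebras $A_i$ and the $R$-algebra $\Gamma_\phi$.

By (R3), there are an embedding $J$ and a monoidal isomorphism
$$H|_{\mathcal S_1\boxtimes\mathcal S_2}\cong JT_\phi \tag{11}$$
compatible with the counits at $\Gamma_\phi$. It restricts to $H_1|_{\mathcal S_1}\cong J\phi$ and $H_2|_{\mathcal S_2}\cong J$. Hence the subcategories found in Step 4 contain the original $\mathcal S_i$. Both the new and the original subcategories have dimension $d(\Gamma_\phi)$, by (7), so they coincide.

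We may therefore choose the original $\phi$ in Step 4, with the isomorphism $H_1|_{\mathcal S_1}\cong J\phi\cong H_2\phi$. Identify $H_2|_{\mathcal S_2}$ with $J$. By uniqueness, the monoidal isomorphism of Lemma 4.1 is then (11). Since (11) respects the counits, the resulting identification of $\tilde K$ with $\Gamma_\phi$ is the identity. Thus (10) returns the original $\theta$, and $t(K_t)\cong t$. ∎

## 5. Proof of the classification

Put $c=d(\mathcal C)$. For a module category $\mathcal M$, let $t(\mathcal M)$ be the partial datum of the condensable algebra $A_{\mathcal M}\cap\mathcal E'$. By (8), its two algebras are $B_{\mathcal V,\mathcal M}$ and $A_{\mathcal V,\mathcal M}$.

**Proposition 5.1.** *For $t(\mathcal M)$ we have $\mathcal S_i=\mathcal L_i$. Thus $t(\mathcal M)$ is a gluing datum, and Theorem A(2) holds.*

*Proof.* Put $L=A_{\mathcal M}$ and $\nu=d(L\cap\mathcal E)=d(A_i\cap\mathcal E)$. Applying (4) to $\mathcal E$ and to $\mathcal B_i$ gives
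$$d(L\cap\mathcal E')=\frac{c\,\nu}{d(\mathcal E)},\qquad d(A_{3-i})=\frac{c\,d(A_i)}{d(\mathcal B_i)} .$$
Substitute these into (8) and use (R4):
$$d(\mathcal S_i)=\frac{c\,\nu}{d(A_1)d(A_2)}=\frac{d(\mathcal B_i)\,\nu}{d(A_i)^2}=d(\mathcal L_i).$$
Hence $\mathcal S_i=\mathcal L_i$. ∎

**Proof of Theorem B.** Fix a gluing datum $t$ and put $K=K_t$. By (R7) and Theorem 4.3, the module categories with datum $t$ correspond to the Lagrangian algebras $L$ with $L\cap\mathcal E'\cong K$. We classify these in three steps.

*Step 1: the extension.* Since $K$ centralizes $\mathcal E$, the free-module functor restricts to a braided functor from $\mathcal E$ to $\mathcal N=\mathcal Z(\mathcal C)^{\rm loc}_K$. Let $\mathcal F$ be its image. It is symmetric, and (R3) and (8) give $\mathcal F\simeq\mathcal E_{K\cap\mathcal E}\simeq\mathcal E_{A_2\cap\mathcal E}$. These are the categories $\mathcal F_t\subseteq\mathcal N_t$ of §1.

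Put $\nu=d(K\cap\mathcal E)$, so that $d(\mathcal F)=d(\mathcal E)/\nu$. By (R4) and (R5),
$$d(\mathcal L_1)^2=d(\mathcal L_1)d(\mathcal L_2)=\frac{c^2\nu^2}{d(A_1)^2d(A_2)^2}.$$
Formula (8) now gives
$$d(K)=c/d(\mathcal F). \tag{12}$$
By (R4), $\mathcal N$ is nondegenerate of dimension $d(\mathcal F)^2$.

*Step 2: reduction to $\mathcal N$.* Let $\Omega$ be the set of isomorphism classes of pairs $(L,\iota)$, where $L$ is Lagrangian and $\iota:K\to L$ is an algebra map with image $L\cap\mathcal E'$. The group $\operatorname{Aut}(K)$ acts on $\Omega$ by precomposition.

An isomorphism between two Lagrangian algebras restricts to their intersections with $\mathcal E'$. Hence $\Omega/\operatorname{Aut}(K)$ is exactly the set we want to describe.

By (R2) and (12), a Lagrangian algebra $L$ with an arbitrary algebra map $\iota:K\to L$ is the same as a Lagrangian algebra $\Lambda\in\mathcal N$. The image of $\mathcal E$ under $F_L$ equals the image of $\mathcal F$ under $F_\Lambda$. By (R1), it has dimension $d(\mathcal F)/d_{\mathcal N}(\Lambda\cap\mathcal F)$. So (4) and (12) give
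$$d(L\cap\mathcal E')=d(K)\,d_{\mathcal N}(\Lambda\cap\mathcal F).$$
The map $\iota$ always embeds $K$ in $L\cap\mathcal E'$. It is onto exactly when $\Lambda\cap\mathcal F=\mathbf 1$. Therefore
$$\Omega=\{\text{Lagrangian }\Lambda\in\mathcal N:\ \Lambda\cap\mathcal F=\mathbf 1\}/\!\cong. \tag{13}$$

*Step 3: computation of $\Omega$.* Suppose $\Lambda$ belongs to (13). Then $F_\Lambda|_{\mathcal F}:\mathcal F\to\mathcal N_\Lambda$ is an embedding between categories of the same dimension, so it is an equivalence. By (R5),
$$\mathcal N\simeq\mathcal Z(\mathcal N_\Lambda)\simeq\mathcal Z(\mathcal F).$$
For $X,Y\in\mathcal F$, the half-braiding of $F_\Lambda X$ with $F_\Lambda Y$ is $F_\Lambda(c_{X,Y})$. So this equivalence restricts to the canonical embedding of $\mathcal F$, and $t$ is split.

Conversely, fix a splitting $\mathcal N\simeq\mathcal Z(\mathcal F)$. By (R7), the Lagrangian algebras of $\mathcal N$ are parametrized by the $\mathcal F$-module categories $\mathcal X$, through $\mathcal X\mapsto A_{\mathcal X}$.

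By (1) and (R1), we have $A_{\mathcal X}\cap\mathcal F=\mathbf 1$ exactly when the action functor $\mathcal F\to\mathcal F^*_{\mathcal X}$ is an embedding. The two categories have the same dimension, so this means that the functor is an equivalence. That is the standard criterion for $\mathcal X$ to be invertible [DN; YS3, §3].

Thus the splitting identifies $\Omega$ with $\operatorname{Pic}(\mathcal F)$. This set contains the regular module category, so it is nonempty and $t$ occurs. Transporting the action of $\operatorname{Aut}(K)$ and taking orbits completes the proof. ∎

**Proof of Corollary C.**

1. By (R5), $G$ is an embedding, so $\mathcal B\simeq\mathcal V$ and $\mathcal E=\mathrm{Vec}$. The isomorphism $\theta$ is then unique. Also $\mathcal F_t=\mathcal N_t=\mathrm{Vec}$, so every datum is split and its fiber is a point.

2. Apply part 1 to the canonical embedding $\mathcal C\to\mathcal Z(\mathcal C)$. Its centralizer contains $\mathcal C^{\rm rev}$ and equals it by dimension. Reversing a braiding preserves condensable algebras and reverses the braiding of their local modules.

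3. Here $K_t\cap\mathcal E=\mathbf 1$, so $\mathcal F_t\simeq\mathcal E$. By (R7), $K_t$ embeds in a Lagrangian algebra, which gives a Lagrangian algebra $\Lambda\in\mathcal N_t$. The algebra $\Lambda\cap\mathcal F_t$ is condensable, hence equal to $\mathbf 1$. So (13) is nonempty and $t$ is split. The hypothesis holds for $\mathrm{sVec}$, because the odd part of a finite-dimensional commutative superalgebra generates a nilpotent ideal. Finally, $\mathrm{sVec}$ has only two module categories.

4. Every $B_{\mathcal V,\mathcal M}$ is trivial, so every $A_{\mathcal V,\mathcal M}$ has dimension $c/d(\mathcal B)$. By (R7), any condensable algebra $A\in\mathcal B'$ embeds in some $A_{\mathcal M}$, and hence in $A_{\mathcal V,\mathcal M}$. If $d(A)=c/d(\mathcal B)$, this embedding is an isomorphism. ∎

## 6. Two examples

In this section the field $\Bbbk$ has characteristic zero.

### Taft algebras

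We use the setting of [BMM, §5.2]. Let $q$ be a primitive $n$th root of unity. The Taft algebra $T_q$ is generated by a grouplike element $g$ and an element $x$ with coproduct $x\otimes1+g\otimes x$, subject to
$$g^n=1,\qquad x^n=0,\qquad gx=qxg.$$
Take $\mathcal C=\operatorname{Rep}T_q$ and $\mathcal V=\operatorname{Rep}C_n$, embedded in $\mathcal Z(\mathcal C)$ as there.

The module categories are the categories of modules over the following comodule algebras $Q$, where $n=rm$ and $\xi\in\Bbbk$:
$$\Bbbk\langle h\mid h^r=1\rangle,\qquad \Bbbk\langle h,w\mid h^r=1,\ hw=q^mwh,\ w^n=\xi\rangle .$$
The coaction is $\lambda(h)=g^m\otimes h$ and $\lambda(w)=x\otimes1+g\otimes w$.

**Proposition 6.1.** *For each of these module categories, $\dim A_{\mathcal V,\mathcal M}=n\gcd(r,n/r)$.*

*Proof.* The category $\mathcal B$ is semisimple with $n$ invertible simple objects. They are the one-dimensional Yetter–Drinfeld modules $Z_j$ with coaction $g^j$ and character $\chi_j$. The Yetter–Drinfeld condition at $x$ gives $\chi_j(g)=q^{-j}$.

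By adjunction, $d(B_{\mathcal V,\mathcal M})$ is the number of $j$ for which $Z_j\triangleright-$ is isomorphic to the identity module functor. Such an isomorphism is multiplication by a unit $u\in Q$ satisfying
$$\lambda(u)=g^j\otimes u,\qquad yu=\chi_j(y_{(-1)})\,u\,y_{(0)}\quad(y\in Q).$$

Expand $u$ in the monomial basis, and compare the terms of $\lambda(u)$ whose second factor is a power of $h$. The first equation says that $u$ is a scalar multiple of some $h^a$, with $j\equiv ma\pmod n$. The second equation then holds automatically for $y=w$. For $y=h$, it says that $q^{m^2a}=1$, or equivalently $r\mid ma$.

There are $\gcd(r,m)$ solutions $a$ modulo $r$. The result follows from Theorem A(1), since $d(\mathcal C)/d(\mathcal B)=n$. ∎

### The obstruction and the Picard factor both occur

This known case illustrates Theorem B and is not used in its proof. Let $\Pi$ be a finite group, $\mathcal C=\mathrm{Vec}_\Pi^\omega$ and $\mathcal V=\operatorname{Rep}\Pi$. Then $\mathcal B=\mathcal B'=\mathcal E=\mathcal E'$.

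The functors $P_i$ are surjective, so every partial datum is a gluing datum. By Theorem 4.3, gluing data correspond to the function algebras $K=\Bbbk^{\Pi/H}$, with $H\le\Pi$ taken up to conjugacy.

Here $\mathcal F_t=\operatorname{Rep}H$ and $\mathcal N_t=\mathcal Z(\mathrm{Vec}_H^{\omega|_H})$ [DS]. The datum is split exactly when $\omega|_H$ is a coboundary. Moreover,
$$\operatorname{Pic}(\mathcal F_t)=H^2(H,\Bbbk^\times),\qquad \operatorname{Aut}(K)=N_\Pi(H)/H.$$
These are the ingredients of Ostrik's classification [Os]. In particular, neither the splitting condition nor the Picard factor can be omitted from Theorem B.
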